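# Off-diagonal van der Waerden numbers beyond the Behrend barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $W(r,k)\ge \exp\bigl(c(\log k)^{5/2}/(\log\log k)^{3/2}\bigr)$ for every $r\ge5$ and all large $k$. For fixed $r$, the best previous lower bound was $\exp(c(\log k)^2)$.

## 1. Introduction

An $r$-AP is an $r$-term arithmetic progression with nonzero common difference. The van der Waerden number $W(r,k)$ is the least $N$ such that every red/blue colouring of $[N]=\{1,\dots,N\}$ contains a red $r$-AP or a blue $k$-AP. We consider fixed $r$ and large $k$.

Li and Shu [9] proved $W(r,k)=\Omega_r((k/\log k)^{r-1})$. Guo and Warnke [7] improved this to $\Omega_r(k^{r-1}/(\log k)^{r-2})$. Green [6] showed that $W(3,k)$ is superpolynomial, and Hunter [8] obtained $W(3,k)\ge\exp(c(\log k)^2/\log\log k)$. Recently Cao [3] removed the factor $\log\log k$, giving
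$$W(r,k)\ge W(3,k)\ge \exp\bigl(c(\log k)^2\bigr).$$
To our knowledge, this is the best known order for $\log W(r,k)$ for every fixed $r\ge3$. We improve the power of $\log k$.

**Theorem 1.** There are absolute constants $c,k_0>0$ such that, for all $r\ge5$ and $k\ge k_0$,
$$W(r,k)\ge \exp\left(c\,\frac{(\log k)^{5/2}}{(\log\log k)^{3/2}}\right).$$

We do not improve the cases $r=3,4$. A colouring of $[N]$ with no blue $k$-AP has at least $\lfloor N/k\rfloor$ red elements. So proving $\log W(r,k)/(\log k)^2\to\infty$ requires $r$-AP-free sets of density $\exp(-o(\sqrt{\log N}))$. For $r=3,4$, no such improvement of Behrend's construction [2] is known.

For $r=5$ such sets do exist. We use the following result of Rankin [10].

**Rankin's theorem.** There is an absolute constant $C$ such that, for all large $N$, some 5-AP-free subset of $[N]$ has size at least $N\exp(-C(\log N)^{1/3})$.

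The difficulty is to make a 5-AP-free set meet *every* $k$-AP. We prove a more general statement.

**Theorem 2.** There is an absolute constant $c_1>0$ such that the following holds for all large $k$. Put $M=c_1(\log k)^{5/2}/(\log\log k)^{3/2}$, and let $k\le N\le \exp(M)$. There is a random set $A\subseteq[N]$, always 5-AP-free, such that every $k$-element set $S\subseteq[N]$ satisfies
$$\mathbb P\bigl(|A\cap S|<k^{3/4}\bigr)\le \exp(-M).$$

*Proof of Theorem 1.* Take $N=\lfloor \exp(M/3)\rfloor$. There are at most $N^2$ $k$-APs in $[N]$, so some outcome of $A$ meets them all. Colour $A$ red and its complement blue. Then $W(r,k)\ge W(5,k)>N$. ∎

The same union bound applies to any family of $N^{O(1)}$ $k$-subsets of $[N]$. Some 5-AP-free set meets all of them once $k\ge\exp(C(\log N)^{2/5}(\log\log N)^{3/5})$, for a suitable constant $C$. The analogous result in [7, Theorem 3.3], stated in $\mathbb Z/N\mathbb Z$, requires $k$ to be a power of $N$.

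**Method.** The constructions in [3, 6, 8] map the integers into one torus of dimension $O(\log k)$. By Dirichlet's theorem, some $k$-AP of common difference $k^{O(\log k)}$ is nearly stationary in that torus, which limits this approach.

We use many tori. Let $R$ be of order $\sqrt{\log k/\log\log k}$. Our basic object is a *separator*: a random pair of sets $(P,H)$ such that no 5-AP has one term in $P$ and two in $H$. On a given large set, $P$ fails to be reasonably dense with probability $k^{-\Omega(R)}$, and $H$ fails to have constant density with probability $k^{-\Omega(R^2)}$.

We take $R^2$ separators $(P_a,H_a)$. A point with label $a$ lies in $P_a$, and it has a list of the labels $b$ for which it is not in $H_b$. In a 5-AP, every term's label is on the lists of all but at most one of the terms. Further constraints, indexed by these lists, force all five labels to agree. Rankin's theorem then handles each label separately. The points we need have short lists, so they face few constraints. Each label fails with probability $k^{-\Omega(R)}$, and we show that all labels fail with probability $k^{-\Omega(R^3)}$.

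Separators are a variant of Ruzsa's niveau sets [11], with a condition modulo 1 in place of a threshold. Bounding the rank of a set of resonant frequencies follows [3, 6, 8], and randomising the pieces of the construction independently follows [8]. The way we combine separators was suggested by constructions of intersecting families [5] and unambiguous DNFs [1]. Apart from standard facts, the proof uses only Rankin's theorem and Edmonds' base packing theorem.

## 2. Preliminaries

Let $\delta\in(0,1)$ be a small absolute constant, chosen after the constants in the lemmas. Let $k$ be sufficiently large, and let $R$ be the largest power of two with $R\le\delta\sqrt{\log k/\log\log k}$. Thus
$$R^2\log R\le\delta^2\log k. \tag{1}$$
Constants in $O(\cdot)$ are absolute and independent of $\delta$. Call a finite set of integers *large* if it has at least $\sqrt k$ elements.

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=\exp(2\pi ix)$. Let $\|x\|$ be the distance from $x$ to the nearest integer, and put $|v|_1=\sum_i\|v_i\|$ for $v\in\mathbb T^n$.

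A *random affine map of dimension $n$* is a map $\phi(x)=x\theta+\psi$ from $\mathbb Z$ to $\mathbb T^n$, where $\theta,\psi\in\mathbb T^n$ are independent and uniform. Its coordinates $\phi_i$ are independent. Its values at any two distinct integers are independent and uniform.

Let $w$ be a finitely supported probability measure on $\mathbb Z$ with all atoms at most $k^{-1/4}$, and let $g:\mathbb T\to[0,1]$ be measurable. Chebyshev's inequality gives
$$\mathbb P\Bigl(\Bigl|\sum_xw(x)g(\phi_i(x))-\int g\Bigr|\ge\eta\Bigr)\le\eta^{-2}k^{-1/4}. \tag{2}$$

We also use a simple union bound. Suppose each of $m$ successive steps fails with conditional probability at most $\varepsilon$, given the past. Then
$$\mathbb P(\text{at least }s\text{ steps fail})\le\binom ms\varepsilon^s\le(m\varepsilon)^s. \tag{3}$$

**Lemma 3.** Let $S$ be large, and let $\phi$ be a random affine map of dimension $n\ge2$, where $n^n\le k^{1/4}$.

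(a) Let $1\le t\le n/2$ be an integer. With probability at least $1-k^{-t/8}$, at least $(t/n)^n|S|$ points $x\in S$ satisfy $|\phi(x)|_1\le2t$.

(b) With probability at least $1-k^{-n/10}$, at most $\exp(-n/20)|S|$ points $x\in S$ satisfy $|\phi(x)|_1\le n/50$.

*Proof.* (a) Start with $S$ and expose the coordinates in turn. If at least a fraction $t/n$ of the current set satisfies $\|\phi_i(x)\|\le t/n$, keep only those points. Otherwise, declare step $i$ a failure and leave the set unchanged.

The current set always has size at least $(t/n)^n|S|\ge k^{1/4}$. The interval in question has measure $2t/n$, so by (2) each step fails with conditional probability at most $n^2k^{-1/4}$. By (3), the probability of at least $t$ failures is at most $(n^3k^{-1/4})^t\le k^{-t/8}$. If there are fewer failures, every remaining point has $|\phi(x)|_1\le t+t/2$.

(b) Let $g(v)=1$ if $\|v\|\le1/4$, and $g(v)=1/2$ otherwise, so that $\int g=3/4$. Give every point of $S$ weight 1. At step $i$, multiply the weight of each $x$ by $g(\phi_i(x))$, provided this reduces the total weight to at most $4/5$ of its current value. Otherwise, declare a failure and leave the weights unchanged.

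The normalised weights are at most $2^n/|S|\le k^{-1/4}$. By (2) and (3), the probability of at least $n/2$ failures is at most $2^n(400k^{-1/4})^{n/2}\le k^{-n/10}$. If there are fewer failures, the final total weight is at most $(4/5)^{n/2}|S|$.

A point with $|\phi(x)|_1\le n/50$ has $\|\phi_i(x)\|>1/4$ for at most $2n/25$ indices, so its weight is at least $2^{-2n/25}$. The result follows because $2^{2/25}(4/5)^{1/2}<\exp(-1/20)$. ∎

All dimensions used below are $O(R^2)$. By (1), the hypothesis $n^n\le k^{1/4}$ therefore holds when $\delta$ is small enough.

## 3. Separators

Let $B\ge4$ be an absolute integer constant, to be fixed in Lemma 5. For an integer $1\le t\le R$, put $n=Bt^2$ and
$$F(v)=\frac1{2000t}\sum_{i=1}^n\sin(2\pi v_i)\qquad(v\in\mathbb T^n).$$
Take a random affine map $\phi$ of dimension $n$. A *separator of order $t$* is the pair
$$P=\{x\in\mathbb Z:|\phi(x)|_1\le2t\},$$
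$$H=\Bigl\{x\in\mathbb Z:\Bigl\|F(m\phi(x))-\frac m{10}\Bigr\|\le\frac1{40}\text{ for }m=1,2,3,4\Bigr\}.$$

**Lemma 4.** The sets $P$ and $H$ are disjoint. If three distinct terms of a 5-AP lie in $P\cup H$, then all three lie in $P$ or all three lie in $H$.

*Proof.* Since $F$ is odd, the condition defining $H$ also holds for $m=-1,\dots,-4$. In particular, $|F(m\phi(y))|\ge3/40$ for $y\in H$ and $1\le|m|\le4$. Also
$$|F(v)-F(v')|\le\frac{\pi|v-v'|_1}{1000t}.$$
Thus $|F(\phi(x))|\le2\pi/1000$ on $P$, which proves disjointness.

Suppose the three terms are $x\in P$, $y=x+id\in H$ and $z=x+jd\in P\cup H$. Here $i$, $j$ and $j-i$ are nonzero and have absolute value at most 4. We have
$$j\phi(y)-i\phi(z)=(j-i)\phi(x).$$

If $z\in P$, then $|j\phi(y)|_1\le16t$. Hence $|F(j\phi(y))|\le16\pi/1000<3/40$, a contradiction.

If $z\in H$, then
$$\|F(j\phi(y))-F(i\phi(z))\|\ge\Bigl\|\frac{j-i}{10}\Bigr\|-\frac2{40}\ge\frac1{20}.$$
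But $|(j-i)\phi(x)|_1\le8t$, so the left side is at most $8\pi/1000<1/20$. This is again a contradiction. ∎

**Lemma 5.** There are absolute constants $B\ge 4$ and $c_0\in(0,1)$ such that, for every large $S$ and every $1\le t\le R$, a separator of order $t$ satisfies:

(a) $|S\cap P|\ge(Bt)^{-Bt^2}|S|$ with probability at least $1-k^{-t/8}$;

(b) $|S\cap H|\ge c_0|S|$ with probability at least $1-k^{-t^2/8}$.

*Proof.* Part (a) is Lemma 3(a). We prove (b) in five steps.

*Step 1: reduction to exponential sums.* Consider the box in $\mathbb T^4$ given by $\|y_m-m/10\|\le1/40$ for $m=1,\dots,4$. Approximate a continuous bump function supported in this box by a trigonometric polynomial. This gives absolute constants $h_0,\varepsilon,c_0>0$ with the following property. A probability measure on $\mathbb T^4$ gives the box mass at least $c_0$ whenever its Fourier coefficients at all $h$ with $0<\|h\|_\infty\le h_0$ have modulus at most $\varepsilon$.

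For such an $h$, define
$$g(y)=\sum_{m=1}^4h_m\sin(2\pi my),\qquad u(y)=e\Bigl(\frac{g(y)}{2000t}\Bigr),\qquad U(v)=\prod_{i=1}^nu(v_i).$$
Then $U(v)=e(\sum_mh_mF(mv))$. It suffices to show that, with probability at least $1-k^{-t^2/8}$, all these $h$ satisfy
$$\Bigl|\frac1{|S|}\sum_{x\in S}U(\phi(x))\Bigr|\le\varepsilon. \tag{4}$$

*Step 2: Fourier coefficients.* Parseval's identity gives $\sum_j|\hat u(j)|^2=1$. We claim that there is an absolute $\gamma>0$ with
$$\max_j|\hat u(j)|\le\exp(-\gamma/t^2). \tag{5}$$
There are finitely many $h$, and each has $\int g=0$ and $\int g^2>0$. As $t\to\infty$, Taylor expansion gives
$$\hat u(0)=1-\frac{2\pi^2\int g^2}{(2000t)^2}+O(t^{-3}),\qquad \max_{j\ne0}|\hat u(j)|=O(1/t).$$
This proves (5) for large $t$. For each of the finitely many remaining $t$, the function $u$ is not a constant multiple of a character, because $g$ is continuous, real, periodic and nonconstant. Hence $\max_j|\hat u(j)|<1$, and (5) follows after decreasing $\gamma$.

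Fix $B\ge4$ so that $\exp(-\gamma(B-2))\le\varepsilon/2$.

The norm $\|f\|_*=\sum_{\xi\in\mathbb Z^n}2^{\|\xi\|_1}|\hat f(\xi)|$ is submultiplicative. The function $\sum_i g(v_i)/(2000t)$ has norm $O(n/t)=O(t)$, so $\|U\|_*\le\exp(O(t))$. Hence there is an integer $s=O(t)$ such that, for every $h$, the set $\Xi=\{\xi\in\mathbb Z^n:\|\xi\|_1\le s\}$ satisfies
$$\sum_{\xi\notin\Xi}|\hat U(\xi)|\le\frac\varepsilon4,\qquad\sum_\xi|\hat U(\xi)|\le k^{1/16},\qquad|\Xi|\le(2n+1)^s\le k^{1/8}. \tag{6}$$
The last two bounds use $R\log R=o(\log k)$.

*Step 3: resonant frequencies have small rank.* Put $\sigma(\beta)=|S|^{-1}\sum_{x\in S}e(\beta x)$, so that $\int|\sigma|^2=1/|S|\le k^{-1/2}$. Write $\phi(x)=x\theta+\psi$, and call $\xi\in\Xi$ *resonant* if $|\sigma(\xi\cdot\theta)|>k^{-1/8}$. A fixed nonzero $\xi$ is resonant with probability at most $k^{-1/4}$.

For linearly independent integer vectors $\xi$, the variables $\xi\cdot\theta$ are independent and uniform. Let $V\le\mathbb R^n$ be the span of the resonant vectors. Then
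$$\mathbb P(\dim V\ge t^2)\le(|\Xi|k^{-1/4})^{t^2}\le k^{-t^2/8}.$$
From now on assume that $\dim V<t^2$. We deduce (4).

*Step 4: two disjoint sets of coordinates.* For $I\subseteq[n]$, let $V_I$ be the projection of $V$ to $\mathbb R^I$, and put $\rho(I)=\dim V_I$. This is the rank function of the matroid formed by the coordinate functionals on $V$.

Choose $I$ to maximise $|I|-2\rho(I)$. Comparison with $[n]$ gives
$$|I|-2\rho(I)\ge n-2t^2=(B-2)t^2. \tag{7}$$
Comparison with subsets of $I$ gives
$$|I\setminus J|\ge2(\rho(I)-\rho(J))\qquad\text{for all }J\subseteq I.$$
Edmonds' base packing theorem [4] states that a matroid on $I$ satisfying these last inequalities has two disjoint bases $I_1,I_2$. Thus $|I_1|=|I_2|=\rho(I)$, and a vector in $V_I$ is determined by its restriction to either $I_1$ or $I_2$.

Put $\Lambda=V_I\cap\mathbb Z^I$. By Cauchy–Schwarz, injectivity of the two restrictions, and Parseval,
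$$\sum_{\eta\in\Lambda}\ \prod_{i\in I_1\cup I_2}|\hat u(\eta_i)|\le\prod_{\ell=1}^2\Bigl(\sum_{\eta\in\Lambda}\prod_{i\in I_\ell}|\hat u(\eta_i)|^2\Bigr)^{1/2}\le1.$$
Apply (5) to the other coordinates of $I$ and use (7). This gives
$$\sum_{\eta\in\Lambda}\prod_{i\in I}|\hat u(\eta_i)|\le\exp(-\gamma(B-2))\le\varepsilon/2. \tag{8}$$

*Step 5: conclusion.* Split the absolutely convergent Fourier series of $U$ as $U'+U''$, where $U'$ contains the frequencies $\xi$ with $\xi|_I\in\Lambda$. Summing over the coordinates outside $I$ gives
$$U'(v)=\Bigl(\sum_{\eta\in\Lambda}\prod_{i\in I}\hat u(\eta_i)e(\eta_iv_i)\Bigr)\prod_{i\notin I}u(v_i).$$
By (8), $|U'|\le\varepsilon/2$ everywhere.

Every frequency of $U''$ lies outside $V$, so it is either outside $\Xi$ or nonresonant. By (6),
$$\Bigl|\frac1{|S|}\sum_{x\in S}U''(\phi(x))\Bigr|\le\sum_{\xi\notin V}|\hat U(\xi)|\,|\sigma(\xi\cdot\theta)|\le\frac\varepsilon4+k^{-1/16}\le\frac\varepsilon2.$$
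This proves (4). ∎

To *test* $P$ or $H$ on a set means to check the corresponding inequality of Lemma 5. We only test large sets that are determined before the separator is exposed. The lemma therefore bounds the conditional probability that a test fails.

## 4. Two building blocks

### Ladders

Let $T$ be a set of two or three labels. A *ladder on $T$* consists of independent separators $(P_{a,t},H_{a,t})$ of order $t$, for $a\in T$ and $t\in\{1,2,4,\dots,R\}$. For $a\in T$, define
$$X_{T,a}=\bigcup_t\Bigl(P_{a,t}\cap\bigcap_{\substack{(b,s)\ne(a,t)\\ s\ge t}}H_{b,s}\Bigr).$$

**Lemma 6.** (a) If three distinct terms of a 5-AP lie in $X_{T,a_1},X_{T,a_2},X_{T,a_3}$ respectively, then $a_1=a_2=a_3$.

(b) Fix $a\in T$ and a finite set $S\subseteq\mathbb Z$ with $|S|\ge k^{3/4}$. There is a random variable $\tau\in\{1,2,4,\dots,2R\}$, determined by the ladder, such that
$$\mathbb P(\tau=t)\le k^{-t/18}\quad\text{for }t\ge2,$$
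$$|S\cap X_{T,a}|\ge R^{-O(\tau^2)}|S|\quad\text{whenever }\tau\le R.$$

*Proof.* (a) Choose indices $(a_i,t_i)$ witnessing the three memberships, numbered so that $t_1$ is largest. A term with index $(a_1,t_1)$ lies in $P_{a_1,t_1}$. A term with a different index lies in $H_{a_1,t_1}$. By Lemma 4, all three indices are equal.

(b) Start with $S$ and process the levels $t=R,R/2,\dots,1$. At level $t$, successively test and intersect with the sets $H_{b,t}$ for $b\ne a$, and call the result $S_t$. Then test both $P_{a,t}$ and $H_{a,t}$ on $S_t$, and go to the next level with $S_t\cap H_{a,t}$. Stop as soon as a test fails.

Every set tested has size at least $c_0^{3\log_2(2R)}|S|$, so it is large. The probability of stopping at level $t$ is therefore at most $4k^{-t/8}\le k^{-t/9}$. Put $\tau=2t$ if we stop at level $t$, and $\tau=1$ if no test fails. This gives the probability bound.

If $\tau\le R$, all tests at level $\tau$ and above were passed. Then $S_\tau\cap P_{a,\tau}$ is a subset of $S\cap X_{T,a}$ of size at least
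$$c_0^{3\log_2(2R)}(B\tau)^{-B\tau^2}|S|\ge R^{-O(\tau^2)}|S|.\qquad∎$$

### Randomised Rankin sets

From now on, fix $N$ with $k\le N\le k^{R^3}$.

**Lemma 7.** There is a random set $Y\subseteq[N]$, always 5-AP-free, with the following property. For each $S\subseteq[N]$ with $|S|\ge k^{3/4}$, we have $|S\cap Y|\ge R^{-O(R^2)}|S|$ with probability at least $1-k^{-R/9}$.

*Proof.* Take $Z\subseteq[N]$ from Rankin's theorem and a prime $q$ with $2N<q\le4N$. Since $q>2N$, the set $Z$ is also 5-AP-free in $\mathbb F_q$. We have $(\log N)^{1/3}\le R(\log k)^{1/3}=o(R^2)$, so $\zeta=|Z|/q\ge\exp(-R^2)$.

For $i\in[R]$, choose $\lambda_i\in\mathbb F_q^\times$ and $\mu_i\in\mathbb F_q$ uniformly and independently. Put
$$Z_i=\{x\in[N]:\lambda_ix+\mu_i\in Z\text{ in }\mathbb F_q\}.$$
Each $Z_i$ is 5-AP-free. Independently, take separators $(P_i,H_i)$ of order $R$ for $i\in[R]$, and set
$$Y=\bigcup_{i\in[R]}\Bigl(Z_i\cap P_i\cap\bigcap_{j\ne i}H_j\Bigr).$$

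Suppose a 5-AP lies in $Y$, with its first term in $P_i$. Since $Y\subseteq P_i\cup H_i$, Lemma 4 puts all five terms in $P_i$. But $Y\cap P_i\subseteq Z_i$, a contradiction.

For distinct $x,x'\in[N]$, the pair $(\lambda_ix+\mu_i,\lambda_ix'+\mu_i)$ is uniform among ordered pairs of distinct elements of $\mathbb F_q$. Thus $|S\cap Z_i|$ has mean $\zeta|S|$ and variance at most $\zeta|S|$. It is smaller than $\zeta|S|/2$ with probability at most $4/(\zeta|S|)\le k^{-1/4}$. So, except with probability $k^{-R/4}$, there is a first $i$ with $|S\cap Z_i|\ge\zeta|S|/2$.

Starting with $S\cap Z_i$, successively test and intersect with the sets $H_j$ for $j\ne i$, and then with $P_i$. As long as the tests are passed, we retain at least $R^{-O(R^2)}|S|$ points, so the current set is large by (1). The total failure probability is at most
$$k^{-R/4}+Rk^{-R^2/8}+k^{-R/8}\le k^{-R/9}.\qquad∎$$

## 5. The construction

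The set of *labels* is $[R^2]$. A *pair* means a set $\{a,b\}$ of labels, where $a=b$ is allowed. Choose the following objects, all independently.

- For each label $a$, a separator $(P_a,H_a)$ of order $R$.
- For each pair $p$, a random affine map $\phi_p$ of dimension $10^4R$. Put
$$C_p=\{x:|\phi_p(x)|_1\le2R\},\qquad C_p^+=\{x:|12\phi_p(x)|_1\le200R\}.$$
- For each set $T$ of two or three labels, a ladder on $T$.
- For each label $a$, a copy $Y_a$ of the random set in Lemma 7.

For $x\in[N]$, define the lists
$$K(x)=\{b:x\notin H_b\},\qquad Q(x)=\{p:x\in C_p^+\}.$$
Let $A_a$ consist of all $x\in[N]$ satisfying the following conditions.

- **(A1)** $x\in P_a$.
- **(A2)** $x\in C_{\{a,b\}}$ for every $b\in K(x)$.
- **(A3)** $x\in X_{\{a\}\cup p,\,a}$ for every pair $p\ne\{a\}$ such that $p\subseteq K(x)$ or $p\in Q(x)$.
- **(A4)** $x\in Y_a$.

Finally, put $A=\bigcup_aA_a$.

**Proposition 8.** The set $A$ is always 5-AP-free.

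*Proof.* Suppose $x_1,\dots,x_5$ is a 5-AP with $x_i\in A_{a_i}$. By (A4), the labels $a_i$ are not all equal.

Say that $j$ *sees* $i$ if $a_i\in K(x_j)$. Indices with the same label see each other, since $P_a\cap H_a=\varnothing$. By (A1) and Lemma 4, each $i$ is seen by all but at most one of the other indices.

**Claim.** There are distinct $i,j,\ell$, with labels not all equal, such that $i$ and $j$ see each other and both see $\ell$.

If some label occurs at least three times, choose $\ell$ with a different label. At least two indices carrying the repeated label see $\ell$, and we take them as $i,j$.

Otherwise no three labels are equal. Form a digraph on the five indices, with an arc $u\to v$ when $v$ does not see $u$. All outdegrees are at most 1, so there are at most five arcs. It suffices to find nonadjacent $i,j$ whose indegrees sum to at most 2, since one of the other three indices then sends no arc to $\{i,j\}$.

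If all indegrees are at most 1, any two nonadjacent indices will do. If some indegree is at least 2, then some $i$ has indegree 0. This $i$ has at least three non-neighbours, and one of them has indegree at most 1. The claim follows.

Take $i,j,\ell$ from the claim, and put $p=\{a_i,a_j\}$ and $T=\{a_i,a_j,a_\ell\}$. By (A2), both $x_i$ and $x_j$ lie in $C_p$. The identity
$$(j-i)\phi_p(x_\ell)=(j-\ell)\phi_p(x_i)+(\ell-i)\phi_p(x_j)$$
gives $|(j-i)\phi_p(x_\ell)|_1\le16R$. Since $j-i$ divides 12, we get $|12\phi_p(x_\ell)|_1\le192R$. Thus $p\in Q(x_\ell)$, and (A3) gives $x_\ell\in X_{T,a_\ell}$.

Also $\{a_j,a_\ell\}\subseteq K(x_i)$ and $\{a_i,a_\ell\}\subseteq K(x_j)$. So (A3) gives $x_i\in X_{T,a_i}$ and $x_j\in X_{T,a_j}$. This contradicts Lemma 6(a). ∎

## 6. Meeting a prescribed set

**Proposition 9.** For every $k$-element set $S\subseteq[N]$,
$$\mathbb P(|A\cap S|<k^{3/4})\le k^{-R^3/100}.$$

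*Proof.* We expose the random objects in three stages, maintaining a set $S_a\subseteq S$ for each *active* label $a$. Initially all labels are active and $S_a=S$.

In each stage, every active set will retain a fraction at least $R^{-O(R^2)}$ of its points. By (1), for sufficiently small $\delta$ all active sets therefore have size at least $k^{3/4}$ throughout. This justifies each use of Lemmas 3, 5, 6 and 7.

**Stage 1: the separators.** Start with $K=\varnothing$. For $b=1,\dots,R^2$, expose $(P_b,H_b)$ and do both of the following.

- Test $P_b$ on $S_b$. If the test is passed, replace $S_b$ by $S_b\cap P_b$. Otherwise deactivate $b$, and call it *lost*.
- Test $H_b$ on $S_a$ for every active $a\ne b$. If all these tests are passed, replace each such $S_a$ by $S_a\cap H_b$. Otherwise leave these sets unchanged and add $b$ to $K$.

Every active set retains a fraction at least $c_0^{R^2}(BR)^{-BR^2}$. At step $b$, the conditional probability of losing $b$ is at most $k^{-R/8}$, and that of adding $b$ to $K$ is at most $R^2k^{-R^2/8}$. By (3),
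$$\mathbb P(|K|\ge R)\le(R^4k^{-R^2/8})^R\le k^{-R^3/9}. \tag{9}$$

Abort if $|K|\ge R$. Otherwise deactivate all labels in $K$. For every active $a$ and every $x\in S_a$, we now have
$$x\in P_a,\qquad K(x)\subseteq K\cup\{a\}. \tag{10}$$

**Stage 2: the pairs.** An active label $a$ *owns* the pairs $\{a,b\}$ with $b\in K\cup\{a\}$. It owns at most $R$ pairs. Each pair has at most one owner, because active labels lie outside $K$.

Start with $Q=\varnothing$. For each pair $p$ in turn, expose $\phi_p$ and do both of the following.

- If $p$ has an active owner $a$, check whether $|S_a\cap C_p|\ge(10^{-4})^{10^4R}|S_a|$. If so, replace $S_a$ by $S_a\cap C_p$. Otherwise deactivate $a$, and call it lost.
- Check whether $|S_a\cap C_p^+|\le\exp(-500R)|S_a|$ for every active $a$ that does not own $p$. If so, replace each such $S_a$ by $S_a\setminus C_p^+$. Otherwise leave these sets unchanged and add $p$ to $Q$.

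There are at most $R^4$ pairs. Every active set therefore retains a fraction at least
$$(10^{-4})^{10^4R^2}\bigl(1-\exp(-500R)\bigr)^{R^4}\ge\exp(-O(R^2)).$$

By Lemma 3(a), each step loses a label with conditional probability at most $k^{-R/8}$. The map $12\phi_p$ is also a random affine map. By Lemma 3(b), each step therefore enlarges $Q$ with conditional probability at most $R^2k^{-1000R}\le k^{-R}$. Counting lost labels over both stages, (3) gives
$$\mathbb P(\text{at least }R^2/8\text{ labels are lost})\le(2R^4k^{-R/8})^{R^2/8}\le k^{-R^3/65}, \tag{11}$$
$$\mathbb P(|Q|\ge R^2/8)\le(R^4k^{-R})^{R^2/8}\le k^{-R^3/9}. \tag{12}$$

Abort if either event occurs. Otherwise deactivate every label that belongs to a pair in $Q$. The number of labels still active is at least
$$R^2-R-R^2/8-R^2/4\ge R^2/2.$$

Let $a$ be active and $x\in S_a$. By (10) and the treatment of owned pairs, $x$ satisfies (A1) and (A2). Every pair in $Q(x)$ is either in $Q$ or owned by $a$. Hence all ladders that (A3) requires for $x$ are indexed by members of
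$$\mathcal T_a=\bigl\{\{a\}\cup p:\ p\ne\{a\}\text{ is a pair, and }p\subseteq K\cup\{a\}\text{ or }p\in Q\bigr\}.$$
We have $|\mathcal T_a|\le R^2+|Q|\le2R^2$. Moreover, $a$ is the only active label in any member of $\mathcal T_a$. The families $\mathcal T_a$ for distinct active labels are therefore disjoint.

**Stage 3: independent trials.** Condition on the first two stages. For each active $a$, run the following trial.

Expose the ladders on $T\in\mathcal T_a$ in turn. For each, let $\tau_T$ be the variable from Lemma 6(b) for the current set $S_a$. Let $D$ be the running sum of those $\tau_T$ that exceed 1. If $D\ge R$, stop and deactivate $a$. Otherwise replace $S_a$ by $S_a\cap X_{T,a}$ and continue.

While $D<R$, every exposed $\tau_T$ is at most $R$, and
$$\sum_T\tau_T^2\le|\mathcal T_a|+D^2\le3R^2.$$
By Lemma 6(b), the fraction retained is at least $R^{-O(R^2)}$. By the same lemma and successive conditioning, the final value of $D$ satisfies
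$$\mathbb E\,k^{D/36}\le\Bigl(1+\sum_{t\ge2}k^{-t/36}\Bigr)^{2R^2}\le2.$$
Thus $\mathbb P(D\ge R)\le2k^{-R/36}$.

If $a$ is still active, expose $Y_a$. If the inequality of Lemma 7 holds for $S_a$, replace $S_a$ by $S_a\cap Y_a$ and call the trial successful. In that case $S_a\subseteq A_a\cap S$ and $|S_a|\ge k^{3/4}$.

Each trial is unsuccessful with probability at most $2k^{-R/36}+k^{-R/9}\le k^{-R/40}$. Different trials use disjoint families of ladders and different sets $Y_a$, none of which was exposed earlier. The trials are therefore conditionally independent, and all are unsuccessful with probability at most
$$(k^{-R/40})^{R^2/2}=k^{-R^3/80}.$$
Adding (9), (11) and (12) proves the proposition. ∎

*Proof of Theorem 2.* Take $c_1=\delta^3/800$. Since $R\ge(\delta/2)\sqrt{\log k/\log\log k}$, we have $M\le(R^3\log k)/100$. In particular, $N\le\exp(M)$ implies $N\le k^{R^3}$. Propositions 8 and 9 now give the theorem. ∎
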